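\documentclass[a4paper,12pt,twoside,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Strongly extreme points in quotients of $H^\infty$]
{Strongly extreme points\\ in quotients of $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary weak-star closed subspace $E$ of $H^\infty$, we describe the strongly extreme points of the unit ball of $H^\infty/E$. This answers a question of Dyakonov. When $E$ is an ideal $\theta H^\infty$, the answer is that the Adamjan--Arov--Kre\u{\i}n uniqueness criterion must hold uniformly on a sublevel set of the inner function $\theta$. For an interpolating Blaschke product, this becomes a condition on the Pick matrix. It had been conjectured that a unit-norm coset is strongly extreme precisely when its element of least norm is unique and inner. We show that both implications fail for $E=\theta H^\infty$, unless $\theta$ is a finite Blaschke product.
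\end{abstract}

\maketitle

\section{Introduction and results}

We write $\D$ for the disk $\{|z|<1\}$, $\T$ for the unit circle and $m$ for Lebesgue measure on $\T$, normalized to have mass $1$. The {\it Hardy spaces} $H^p$ are regarded both as spaces of holomorphic functions on $\D$ and as subspaces of $L^p=L^p(\T,m)$, and $H^p_0$ consists of the $H^p$ functions that vanish at the origin. An element of $H^\infty$ is {\it inner} if it is unimodular a.e.\ on $\T$. When $\rho\ge0$ and $\log\rho\in L^1$, the symbol $\mathcal O_\rho$ denotes the {\it outer function} with modulus $\rho$. Our reference for these matters is \cite[Chapter II]{G}.

Let $X$ be a Banach space with closed unit ball $\ball(X)$. A unit vector $x\in X$ is an {\it extreme point} of $\ball(X)$ if the inequalities $\|x\pm y\|\le1$ force $y=0$. It is {\it strongly extreme} if this is so in a stable way: to every $\eps>0$ there corresponds an $r>1$ such that
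$$\|x\pm y\|<r\quad\Longrightarrow\quad\|y\|\le\eps.$$
For $X=H^\infty$, both kinds of points have long been known. According to de Leeuw and Rudin \cite{dLR}, a function $h$ of norm $1$ is extreme if and only if
\begin{equation}\label{eqn:logdiv}
\log(1-|h|)\notin L^1,
\end{equation}
while Cima and Thomson \cite{CT} proved that it is strongly extreme if and only if it is inner.

From now on, $E$ is a proper weak-star closed subspace of $H^\infty$, and $f+E$ is a coset of norm $1$ in $H^\infty/E$. Building on Koosis's work \cite{K} on $L^\infty/H^\infty$, Dyakonov \cite[Theorem 1.3]{DQ} showed that $f+E$ is an extreme point of $\ball(H^\infty/E)$ if and only if it contains just one function $h$ of norm $1$, and that function satisfies \eqref{eqn:logdiv}. He then asked for a description of the strongly extreme points, and suggested that they might be the cosets with the following property:
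\begin{equation}\label{eqn:conj}
\text{$f+E$ has just one element of norm $1$, and this element is inner.}
\end{equation}

Our purpose is to answer his question. The answer involves the annihilator
$$E_\perp:=\left\{k\in L^1:\,\int_\T gk\,dm=0\ \text{ for all }g\in E\right\},$$
which contains $H^1_0$, and the seminorm
$$\|w\|_E:=\sup\{\dist(uw,E):\,u\in\ball(H^\infty)\},\qquad w\in H^\infty,$$
distances being measured in $H^\infty$. We also need the sets of almost minimal representatives,
$$\mathcal M_r:=\{h\in f+E:\,\|h\|_\infty<r\},\qquad r>1.$$

\begin{thm}\label{thm:general} The following are equivalent.

{\rm (i)} $f+E$ is a strongly extreme point of $\ball(H^\infty/E)$.

{\rm (ii)} We have
$$\lim_{r\to1^+}\,\sup_{h\in\mathcal M_r}\left\|\mathcal O_{r-|h|}\right\|_E=0.$$

{\rm (iii)} For every $\eps>0$ there is a $C>0$ with this property: whenever $k\in\ball(E_\perp)$, one can find $k_1\in k+H^1_0$ and $F\in E_\perp$ such that $\|F\|_1\le C$ and
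$$\int_\T\max(|k_1|,|F|)\,dm\le\re\int_\T fF\,dm+\eps.$$
\end{thm}

Condition (ii) is a stable form of \eqref{eqn:logdiv}. Condition (iii) says, roughly, that each functional in $E_\perp$ has a kernel dominated by that of a functional which almost attains its norm at $f+E$.

The substantial implication is (ii)$\implies$(i). Indeed, (ii) only controls perturbations of $h$ whose size is $r-|h|$, whereas (i) must also exclude those of size $\sqrt{r-|h|}$. Our seminorm need not stay small when a square root is taken: if $E=S^2H^\infty$ with $S$ a nonconstant inner function, then $\|S^2\|_E=0$ but $\|S\|_E=1$. We get around this with the help of Wolff's theorem on ideals of $H^\infty$.

For concrete subspaces, the criterion can be made explicit. The most important case is that of an ideal $E=\theta H^\infty$, with $\theta$ a nonconstant inner function, where a coset is the solution set of an interpolation problem. Let $P_\theta$ be the orthogonal projection of $H^2$ onto the {\it model subspace} $K^2_\theta:=H^2\ominus\theta H^2$, and define the operator $A=A_f$ on $H^2$ by
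$$Ag:=P_\theta(fg).$$
It depends only on the coset, and $\|A\|=\dist(f,\theta H^\infty)=1$ by Sarason's theorem \cite{Sar}. For $a\in\D$ and $r>1$, put
$$\kappa_a(z):=\frac{\sqrt{1-|a|^2}}{1-\ov az}\qquad\text{and}\qquad
\Lambda_r(a):=\left\langle(r^2-A^*A)^{-1}\kappa_a,\kappa_a\right\rangle.$$
The latter quantity grows as $r$ decreases. A theorem of Adamjan, Arov and Kre\u{\i}n \cite{AAK} states that $f+\theta H^\infty$ has only one element of norm $1$ if and only if $\Lambda_r(a)\to\infty$ as $r\to1^+$, the choice of $a$ being immaterial. For an ideal, uniqueness already implies \eqref{eqn:logdiv}, so this pointwise divergence characterizes the extreme cosets. To obtain the strongly extreme ones, we must require uniformity on a sublevel set
$$\Omega(\theta,\eta):=\{a\in\D:\,|\theta(a)|<\eta\}.$$

\begin{thm}\label{thm:ideal} Let $\theta$ be a nonconstant inner function and let $0<\eta<1$. A unit-norm coset $f+\theta H^\infty$ is a strongly extreme point of $\ball(H^\infty/\theta H^\infty)$ if and only if
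\begin{equation}\label{eqn:unifaak}
\lim_{r\to1^+}\,\inf\{\Lambda_r(a):\,a\in\Omega(\theta,\eta)\}=\infty.
\end{equation}
\end{thm}

In particular, \eqref{eqn:unifaak} does not depend on $\eta$.

Now let $B$ be an {\it interpolating Blaschke product}, so that its zeros $\{a_j\}$ satisfy $\inf_j\delta_j>0$, where $\delta_j:=(1-|a_j|^2)|B'(a_j)|$. The coset $f+BH^\infty$ is determined by the values $\lambda_j:=f(a_j)$, and the criterion can be read off from the normalized {\it Pick matrix} $\Pi$ with entries
$$\Pi_{jk}:=\frac{1-\lambda_j\ov\lambda_k}{1-a_j\ov a_k}\,\sqrt{(1-|a_j|^2)(1-|a_k|^2)}.$$
For a coset of norm $1$, this is a bounded nonnegative operator on $\ell^2$.

\begin{thm}\label{thm:pick} If $B$ is an interpolating Blaschke product, then a unit-norm coset $f+BH^\infty$ is a strongly extreme point of $\ball(H^\infty/BH^\infty)$ if and only if the diagonal entries of $(\Pi+t)^{-1}$ tend to infinity uniformly as $t\to0^+$.
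\end{thm}

To illustrate, suppose that there are infinitely many $a_j$'s and that the Gram matrix of $\{\kappa_{a_j}\}$ is a compact perturbation of the identity. Then, for fixed $t$, the $n$th diagonal entry in question equals $(1-|\lambda_n|^2+t)^{-1}+o(1)$ as $n\to\infty$. The strongly extreme cosets are therefore the extreme ones for which $|\lambda_n|\to1$.

Two other families of subspaces are mentioned in \cite{DQ}. These are the model subspaces
$$K^\infty_\theta:=H^\infty\cap\theta\,\ov{H^\infty_0},$$
and the spaces $H^\infty(\Sigma)$ of functions whose Taylor coefficients vanish off a set $\Sigma\subset\Z_+$. Here inner functions do play a role.

\begin{thm}\label{thm:thin} Suppose that either $E=K^\infty_\theta$ with $\theta$ inner, or $E=H^\infty(\Sigma)$ where $\Z_+\setminus\Sigma$ contains arbitrarily long intervals. Then $f+E$ is strongly extreme if and only if there is an inner function $I$ such that every sequence $\{h_n\}\subset f+E$ with $\|h_n\|_\infty\to1$ converges to $I$ uniformly.
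\end{thm}

The choice $E=\{0\}$ gives back the Cima--Thomson theorem.

Finally, we compare these results with \eqref{eqn:conj}. If $\theta$ is a finite Blaschke product, then \eqref{eqn:conj} is the right criterion, both for $E=\theta H^\infty$ and for $E=K^\infty_\theta$. In the first case, the quotient is finite-dimensional and every unit-norm coset satisfies \eqref{eqn:conj}, so every such coset is extreme and hence strongly extreme. In the second case $\dim E<\infty$, and it suffices to combine Theorem \ref{thm:thin} with compactness. For all other inner functions, the conjecture fails.

\begin{thm}\label{thm:counter} Let $\theta$ be an inner function other than a finite Blaschke product.

{\rm (a)} For $E=\theta H^\infty$, and also for $E=K^\infty_\theta$, there is a unit-norm coset that satisfies \eqref{eqn:conj} but is not strongly extreme.

{\rm (b)} For $E=\theta H^\infty$, there is a strongly extreme coset that contains no inner function.
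\end{thm}

Section 2 contains the known facts that we need. Theorem \ref{thm:general} is proved in Section 3, the criteria for ideals in Section 4, and the last two theorems in Section 5.

\section{Preliminaries}

We start with a remark to be used repeatedly. Let $x=f+E$, and suppose $y\in H^\infty/E$ satisfies $\|x\pm y\|<r$. Pick functions $h_\pm\in x\pm y$ of norm less than $r$, and put $h:=\frac12(h_++h_-)$ and $w:=\frac12(h_+-h_-)$. By the parallelogram law,
\begin{equation}\label{eqn:midpoint}
h\in\mathcal M_r,\qquad y=w+E,\qquad|h|^2+|w|^2\le r^2\ \text{ a.e.\ on }\T.
\end{equation}

Our main tool is Wolff's theorem \cite[Chapter VIII, Theorem 2.3]{G}. We state it with the bound that its proof provides.

\begin{lem}\label{lem:wolff} For each $n\in\N$ there is a constant $C_n$ with the following property. If $f_1,\dots,f_n\in\ball(H^\infty)$, and if $g\in H^\infty$ satisfies $|g|\le|f_1|+\dots+|f_n|$ on $\D$, then
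$$g^3=f_1g_1+\dots+f_ng_n$$
for some $g_1,\dots,g_n\in H^\infty$ with $\|g_j\|_\infty\le C_n$.
\end{lem}

The next lemma concerns the case $E=\theta H^\infty$. It is a form of the maximum entropy principle (see \cite{AAK, DG}), and we include the short proof. Note first that, by the Cauchy--Schwarz inequality for the positive operator $r^2-A^*A$,
\begin{equation}\label{eqn:variational}
\Lambda_r(a)=\sup\left\{\frac{|\langle G,\kappa_a\rangle|^2}{r^2\|G\|_2^2-\|AG\|_2^2}:\,G\in H^2,\ G\ne0\right\}.
\end{equation}

\begin{lem}\label{lem:entropy} Let $r>1$ and $a\in\D$. Among the pairs $h\in f+\theta H^\infty$, $w\in H^\infty$ with $|h|^2+|w|^2\le r^2$ a.e.\ on $\T$, the largest possible value of $|w(a)|^2$ is $1/\Lambda_r(a)$, and this value is attained.
\end{lem}

\begin{proof} Write $\Lambda=\Lambda_r(a)$, and put $p:=(r^2-A^*A)^{-1}\kappa_a$ and $q:=Ap$. Then
$$\Lambda=\langle p,\kappa_a\rangle=r^2\|p\|_2^2-\|q\|_2^2>0.$$
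For an admissible pair $h,w$ we have $q=P_\theta(hp)$, so that
$$|w(a)|^2\Lambda^2=|\langle wp,\kappa_a\rangle|^2\le\|wp\|_2^2\le r^2\|p\|_2^2-\|hp\|_2^2\le\Lambda.$$
This is the upper bound.

To attain it, we use the identity $A(uG)=P_\theta(uAG)$, valid for $u\in H^\infty$ and $G\in H^2$. It gives
$$\Lambda u(a)=\langle up,(r^2-A^*A)p\rangle=\int_\T u\left(r^2|p|^2-|q|^2\right)dm,\qquad u\in H^\infty.$$
The only real integrable function that represents evaluation at $a$ is the Poisson kernel $|\kappa_a|^2$. Hence
\begin{equation}\label{eqn:pq}
r^2|p|^2-|q|^2=\Lambda|\kappa_a|^2\quad\text{a.e.\ on }\T.
\end{equation}

Next, write $p=Ip_0$ with $I$ inner and $p_0$ outer. The same identity shows that $\|Ap_0\|_2\ge\|Ap\|_2$, so \eqref{eqn:variational} with $G=p_0$ yields $\Lambda\ge\Lambda/|I(a)|^2$. Thus $I$ is constant and $p$ is outer.

The functions $h:=q/p$ and $w:=\sqrt\Lambda\,\kappa_a/p$ therefore lie in the Smirnov class. By \eqref{eqn:pq}, they satisfy $|h|^2+|w|^2=r^2$ a.e., and so they are in $H^\infty$. Since $(f-h)p=fp-q\in\theta H^2$ and $p$ is outer, we have $h\in f+\theta H^\infty$. Finally, $p(a)=\Lambda\kappa_a(a)$, whence $|w(a)|^2=1/\Lambda$.
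\end{proof}

Our last lemma is classical. The proof is a local version of an argument of Neuwirth and Newman \cite{NN}.

\begin{lem}\label{lem:arc} Suppose $G\in H^\infty$ is not identically zero, and $\re G\ge0$ a.e.\ on an open arc $J\subset\T$. Then every inner divisor of $G$ is analytic across $J$.
\end{lem}

\begin{proof} Let $\alpha$ be equal to $\arg G\in[-\pi/2,\pi/2]$ on $J$ and to $0$ elsewhere, and let $\Phi$ be a holomorphic function whose real part is the Poisson integral of $\alpha$. The function $e^{-i\Phi}$ has nonnegative real part, so it is outer and belongs to $H^{1/2}$. Consequently, $Ge^{-i\Phi}=IR^2$, where $I$ is the inner factor of $G$ and $R$ is an outer function in $H^1$.

This product is positive a.e.\ on $J$, which means that $IR=\ov R$ there. By the reflection principle for $H^1$ functions, $IR$ is analytic across $J$. The same is then true of its inner factor $I$ and of every divisor of $I$; see \cite[Chapter II, Section 6]{G}.
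\end{proof}

\section{Proof of Theorem \ref{thm:general}}

For $r>1$, let $\omega(r)$ be the supremum of $\dist(w,E)$ over all pairs $h\in f+E$, $w\in H^\infty$ with
\begin{equation}\label{eqn:linear}
|h|+|w|\le r\quad\text{a.e.\ on }\T.
\end{equation}
When $h\in\mathcal M_r$, the functions $w$ satisfying \eqref{eqn:linear} are exactly the products $u\mathcal O_{r-|h|}$ with $u\in\ball(H^\infty)$. The supremum in (ii) thus lies between $\omega(s)$ and $\omega(r)$ whenever $1<s<r$, and so (ii) is equivalent to
\begin{equation}\label{eqn:omega}
\lim_{r\to1^+}\omega(r)=0.
\end{equation}
Since \eqref{eqn:linear} implies $\|h\pm w\|_\infty\le r$, it is clear that (i) implies \eqref{eqn:omega}.

The converse rests on the following lemma, which will serve us again in Section 4.

\begin{lem}\label{lem:slicing} Assume \eqref{eqn:omega}. Given $n\in\N$ and $\eps>0$, there is an $r>1$ with the following property. If $h\in f+E$ and $w\in H^\infty$ satisfy $|h|^2+|w|^2\le r^2$ a.e.\ on $\T$, then there are zero-free functions $v_1,\dots,v_n\in\ball(H^\infty)$ such that
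\begin{equation}\label{eqn:slices}
\|v_j\|_E\le\eps\quad(1\le j\le n)\qquad\text{and}\qquad|w|^2\le8\,|v_1\cdots v_n|\ \text{ on }\D.
\end{equation}
\end{lem}

\begin{proof} Put $t_0:=2$. Using \eqref{eqn:omega}, choose numbers $1>t_1>\dots>t_n>0$, one after another, so that
$$\omega(1+2t_j)\le\eps\,t_{j-1},\qquad1\le j\le n.$$
We claim that $r:=1+t_n$ will do. Given $h$ and $w$, let $\rho:=r-|h|$, so that $0\le\rho\le2$, and let $v_j$ be the outer function with
$$|v_j|=\frac{\max(\rho,t_j)}{\max(\rho,t_{j-1})}\quad\text{a.e.\ on }\T.$$
Each $v_j$ lies in $\ball(H^\infty)$ and is invertible in $H^\infty$.

We have $t_{j-1}|v_j|\le\rho+t_j$ on $\T$. Therefore, for every $u\in\ball(H^\infty)$,
$$|h|+|t_{j-1}uv_j|\le r+t_j\le1+2t_j.$$
It follows that $t_{j-1}\|v_j\|_E\le\omega(1+2t_j)$, and so $\|v_j\|_E\le\eps$.

On the other hand, the moduli of the $v_j$'s telescope to $\frac12\max(\rho,t_n)$, whence
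$$|w|^2\le r^2-|h|^2\le4\rho\le8\,|v_1\cdots v_n|\quad\text{a.e.\ on }\T.$$
The product being invertible, this inequality persists in $\D$.
\end{proof}

To prove that (ii) implies (i), fix $\eps>0$ and take the $r$ that Lemma \ref{lem:slicing} provides for $n=6$. Suppose that $\|x\pm y\|<r$, where $x=f+E$. Choose $h$ and $w$ as in \eqref{eqn:midpoint}, and then $v_1,\dots,v_6$ as in \eqref{eqn:slices}.

Let $g$ be a holomorphic sixth root of $v_1\cdots v_6$. Then $|g|\le\max_j|v_j|$ on $\D$, so Lemma \ref{lem:wolff} gives
$$g^3=v_1g_1+\dots+v_6g_6,\qquad\|g_j\|_\infty\le C_6.$$
The second part of \eqref{eqn:slices} says that $w=ug^3$ with $u\in H^\infty$ and $\|u\|_\infty\le\sqrt8$. Consequently,
$$\|y\|=\dist(w,E)\le\sum_{j=1}^6\|ug_j\|_\infty\|v_j\|_E\le6\sqrt8\,C_6\,\eps,$$
and (i) follows.

It remains to show that (iii) is equivalent to \eqref{eqn:omega}. Because $E$ is weak-star closed, we have
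\begin{equation}\label{eqn:duality}
\dist(w,E)=\sup\left\{\re\int_\T wk\,dm:\,k\in\ball(E_\perp)\right\},\qquad w\in H^\infty.
\end{equation}
In particular, $\re\int fF\,dm\le\|F\|_1$ for $F\in E_\perp$. We equip $L^1\times L^1$ with the norm
$$N(k_1,F):=\int_\T\max(|k_1|,|F|)\,dm,$$
and for $k\in\ball(E_\perp)$ we consider the nonnegative number
$$\sigma(k,r):=\inf\left\{rN(k_1,F)-\re\int_\T fF\,dm:\,k_1\in k+H^1_0,\ F\in E_\perp\right\}.$$
We claim that
\begin{equation}\label{eqn:sigma}
\omega(r)=\sup\{\sigma(k,r):\,k\in\ball(E_\perp)\}.
\end{equation}

If $h$ and $w$ satisfy \eqref{eqn:linear}, then for all $k_1$ and $F$ as above,
$$\re\int_\T wk\,dm+\re\int_\T fF\,dm=\re\int_\T(wk_1+hF)\,dm\le rN(k_1,F).$$
Together with \eqref{eqn:duality}, this proves the inequality $\le$ in \eqref{eqn:sigma}.

For the reverse inequality we may assume that $k\notin H^1_0$, as otherwise $\sigma(k,r)=0$. Consider the real-linear functional
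$$(tk+\varphi,F)\mapsto t\,\sigma(k,r)+\re\int_\T fF\,dm,\qquad t\in\R,\quad\varphi\in H^1_0,\quad F\in E_\perp.$$
It is majorized by $rN$. For $t>0$ this follows from the definition of $\sigma(k,r)$, and for $t\le0$ from the fact that $\sigma(k,r)\ge0$. By the Hahn--Banach theorem, the functional is given by
$$(k_1,F)\mapsto\re\int_\T(wk_1+hF)\,dm$$
for some $w,h\in L^\infty$ with $|h|+|w|\le r$ a.e. Here $w$ annihilates $H^1_0$ and $h-f$ annihilates $E_\perp$, so that $w\in H^\infty$ and $h\in f+E$. Thus
$$\sigma(k,r)=\re\int_\T wk\,dm\le\dist(w,E)\le\omega(r),$$
and \eqref{eqn:sigma} is proved.

Now assume \eqref{eqn:omega}. Given $\eps>0$, fix an $r>1$ with $\omega(r)<\eps$. By \eqref{eqn:sigma}, each $k\in\ball(E_\perp)$ admits $k_1$ and $F$ with
$$rN(k_1,F)\le\re\int_\T fF\,dm+\eps\le\|F\|_1+\eps.$$
Since $\|F\|_1\le N(k_1,F)$, we obtain (iii) with $C=\eps/(r-1)$.

Conversely, the pairs provided by (iii) satisfy $N(k_1,F)\le C+\eps$. Hence \eqref{eqn:sigma} gives $\omega(r)\le\eps+(r-1)(C+\eps)$, and \eqref{eqn:omega} follows. \qed

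\section{Proofs of Theorems \ref{thm:ideal} and \ref{thm:pick}}

\noindent{\it Proof of Theorem \ref{thm:ideal}.} Write $E=\theta H^\infty$ and $\Omega=\Omega(\theta,\eta)$. Suppose first that $f+E$ is strongly extreme, so that \eqref{eqn:omega} holds, and put $\eps:=(1-\eta)/4$.

A function $v\in\ball(H^\infty)$ with $\dist(v,E)\le\eps$ is within $\eps$ of a function $\theta G$, where $\|G\|_\infty\le1+\eps$. It must therefore satisfy
\begin{equation}\label{eqn:vsmall}
|v(a)|\le\eps+(1+\eps)\eta\le\frac{1+\eta}2,\qquad a\in\Omega.
\end{equation}
Given $n\in\N$, let $r$ be as in Lemma \ref{lem:slicing}. For $a\in\Omega$, we apply that lemma to the extremal pair $h,w$ from Lemma \ref{lem:entropy}. Each of the resulting $v_j$'s obeys \eqref{eqn:vsmall}, and so
$$\frac1{\Lambda_r(a)}=|w(a)|^2\le8\left(\frac{1+\eta}2\right)^n.$$
The number $r$ does not depend on $a$. Since $n$ is arbitrary and $\Lambda_r(a)$ is monotone in $r$, this proves \eqref{eqn:unifaak}.

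Conversely, assume \eqref{eqn:unifaak}. Given $\eps\in(0,1)$, choose $r\in(1,2)$ so that $\Lambda_r\ge\eps^{-6}$ on $\Omega$. Suppose $\|x\pm y\|<r$, where $x=f+E$, and take $h$ and $w$ as in \eqref{eqn:midpoint}. Let $W$ be the outer function with modulus $(r^2-|h|^2)^{1/2}$. Then $|W|\le2$ on $\D$, while Lemma \ref{lem:entropy} shows that $|W|\le\eps^3$ on $\Omega$.

The function $g:=\frac\eta2W^{1/3}$ is thus bounded by $\eps$ on $\Omega$ and by $\eta$ everywhere, whence
$$|g|\le\eps+|\theta|\quad\text{on }\D.$$
Lemma \ref{lem:wolff}, applied with $f_1\equiv\eps$ and $f_2=\theta$, gives $g^3=\eps g_1+\theta g_2$ with $\|g_1\|_\infty\le C_2$. Because $w/W\in\ball(H^\infty)$ and $E$ is an ideal, we conclude that
$$\|y\|=\dist(w,E)\le\dist(W,E)\le(2/\eta)^3C_2\,\eps.$$
Hence $f+E$ is strongly extreme. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm:pick}.} We first check that $f+BH^\infty$ is strongly extreme if and only if
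\begin{equation}\label{eqn:atzeros}
\lim_{r\to1^+}\,\inf_n\Lambda_r(a_n)=\infty.
\end{equation}
Necessity is contained in Theorem \ref{thm:ideal}. For sufficiency, recall Carleson's interpolation theorem \cite{Carl}, according to which
$$\dist(w,BH^\infty)\le M\sup_n|w(a_n)|,\qquad w\in H^\infty,$$
with a constant $M$ that depends only on $B$. If $h$ and $w$ are as in \eqref{eqn:midpoint}, then $|w(a_n)|^2\le1/\Lambda_r(a_n)$ by Lemma \ref{lem:entropy}. So \eqref{eqn:atzeros} makes $\|y\|$ as small as we wish, once $r$ is close to $1$.

We now compute $\Lambda_r(a_n)$. By the Shapiro--Shields theorem \cite{SS}, the elements of $K^2_B$ are precisely the sums
$$g=\sum_kc_k\kappa_{a_k},\qquad c=\{c_k\}\in\ell^2,$$
and $\|g\|_2$ is comparable to $\|c\|_{\ell^2}$. Since $A^*\kappa_{a_k}=\ov\lambda_k\kappa_{a_k}$, we have
$$\|g\|_2^2-\|A^*g\|_2^2=\langle\Pi c,c\rangle.$$

To pass from $A^*$ to $A$, we use the antilinear isometry $g\mapsto\widetilde g:=\ov z\,\ov gB$ of $K^2_B$ onto itself. Let $P_+$ and $P_-$ be the orthogonal projections of $L^2$ onto $H^2$ and its complement. Then $A\widetilde g=BP_-(\ov z\,\ov gf)$, and hence
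$$\|A\widetilde g\|_2=\|P_+(\ov fg)\|_2=\|A^*g\|_2.$$
This isometry also turns the coefficients of $g$ into the values of $\widetilde g$ at the zeros, as in \cite[Section 3]{DF}. Indeed, it sends $\kappa_{a_k}$ to $\sqrt{1-|a_k|^2}\,B/(z-a_k)$, which vanishes at $a_n$ for $n\ne k$, and therefore
$$|\langle\widetilde g,\kappa_{a_n}\rangle|=\delta_n|c_n|.$$

In \eqref{eqn:variational} with $a=a_n$, it is enough to consider $G\in K^2_B$, because replacing $G$ by $P_BG$ changes neither $AG$ nor $G(a_n)$. Writing $G=\widetilde g$, we get
$$\Lambda_r(a_n)=\delta_n^2\,\sup_{c\ne0}\frac{|c_n|^2}{(r^2-1)\|g\|_2^2+\langle\Pi c,c\rangle}.$$
On the other hand, the $n$th diagonal entry of $(\Pi+t)^{-1}$ equals
$$\sup_{c\ne0}\frac{|c_n|^2}{t\|c\|_{\ell^2}^2+\langle\Pi c,c\rangle}.$$
The $\delta_n$'s are bounded above and away from zero, and $\|g\|_2$ is comparable to $\|c\|_{\ell^2}$. Thus \eqref{eqn:atzeros} is equivalent to the condition in the theorem. \qed

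\section{Proofs of Theorems \ref{thm:thin} and \ref{thm:counter}}

\noindent{\it Proof of Theorem \ref{thm:thin}.} Let $p$ be a trigonometric polynomial with $\|p\|_1\le1$. Then there is an inner function $u$ with $\ov{up}\in E_\perp$. If $E=K^\infty_\theta$, we take $u=\theta z^n$, with $n$ so large that $z^np\in H^1$. If $E=H^\infty(\Sigma)$, we take $u=z^n$, with $n$ chosen so that the spectrum of $z^np$ misses $\Sigma$. In both cases,
$$\|w\|_E\ge\dist(uw,E)\ge\left|\int_\T w\ov p\,dm\right|,\qquad w\in H^\infty.$$
Taking the supremum over $p$, we find that $\|w\|_E=\|w\|_\infty$. By Theorem \ref{thm:general}, the coset $f+E$ is therefore strongly extreme if and only if
\begin{equation}\label{eqn:beta}
\beta(r):=\sup_{h\in\mathcal M_r}\big\|r-|h|\big\|_\infty\to0\quad\text{as }r\to1^+.
\end{equation}

If $h_1,h_2\in\mathcal M_r$, then their midpoint $h$ is also in $\mathcal M_r$, and
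$$\tfrac14|h_1-h_2|^2\le r^2-|h|^2\le2r\beta(r)\quad\text{a.e.\ on }\T.$$
So \eqref{eqn:beta} implies that the diameter of $\mathcal M_r$ tends to $0$. All the sequences $\{h_n\}$ in the statement then converge uniformly to the same function, which is inner by \eqref{eqn:beta}.

Conversely, if all these sequences converge to an inner function $I$, then $\sup\{\|h-I\|_\infty:h\in\mathcal M_r\}\to0$, and \eqref{eqn:beta} follows. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm:counter}.} Since $\theta$ is not a finite Blaschke product, there are points $z_n\in\D$ and $\zeta_0\in\T$ with
\begin{equation}\label{eqn:zn}
z_n\to\zeta_0\quad\text{and}\quad\theta(z_n)\to0.
\end{equation}

(a) Let $E=\theta H^\infty$. We need a coset whose operator $A$ is compact and nonzero. Such cosets go back to Moore and Nordgren \cite{MN}, and the quickest way to find one is through another theorem of Wolff \cite{W}: every $L^\infty$ function can be multiplied into $H^\infty+C(\T)$ by a bounded outer function. Take a bounded outer $f$ with $f\ov\theta\in H^\infty+C(\T)$. Then $f\notin E$, so we may normalize it to have $\dist(f,E)=1$.

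The operator $Ag=\theta P_-(f\ov\theta g)$ is a norm limit of finite-rank operators, and so it attains its norm at some unit vector $g\in H^2$. If $h\in f+E$ has norm $1$, then
$$1=\|P_\theta(hg)\|_2\le\|hg\|_2\le1.$$
Hence $|h|=1$ a.e.\ and $h=Ag/g$. An element of norm $1$ does exist, by weak-star compactness, so \eqref{eqn:conj} holds.

However, $(r^2-A^*A)^{-1}$ differs from $r^{-2}$ by a compact operator, while $\kappa_{z_n}\to0$ weakly. Thus $\Lambda_r(z_n)\to r^{-2}$ for each $r>1$. In view of \eqref{eqn:zn}, condition \eqref{eqn:unifaak} fails, and $f+E$ is not strongly extreme.

Now let $E=K^\infty_\theta$, and take $f=\theta$. Every $h\in\theta+E$ satisfies $\int h\ov\theta\,dm=1$. So the coset has norm $1$, and $\theta$ is its only element of norm $1$. For $a\in\D$, put
$$s_a:=\frac{a(1-|a|^2)}{z-a}\qquad\text{and}\qquad g_a:=(\theta-\theta(a))\,s_a.$$
Then $g_a\in H^\infty$ and $\ov\theta g_a\in\ov{H^\infty_0}$, so $g_a\in E$. The function $s_a$ maps $\T$ onto the circle with center $|a|^2$ and radius $|a|$. Since $\theta-g_a=\theta\cdot(1-s_a)+\theta(a)s_a$, it follows that
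$$\|\theta-g_a\|_\infty\le1-|a|^2+|a|+2|\theta(a)|,$$
whereas
$$\|g_a\|_\infty\ge(1-|\theta(a)|)\,(|a|+|a|^2).$$
Along $a=z_n$, the first bound tends to $1$ and the second to $2$. By Theorem \ref{thm:thin}, the coset $\theta+E$ is not strongly extreme.

\smallskip (b) We adapt the example of a non-inner unique interpolant that is discussed in \cite[p.\,145]{G} and in \cite{DQ}. Let $J$ be the open semicircle centered at $\zeta_0$, and let $\Omega=\Omega(\theta,\frac12)$.

Since $\theta$ has unimodular nontangential limits a.e., for each $j\in\N$ there are a number $\tau_j>0$ and a set $X_j\subset\T$, with $m(X_j)>1-4^{-j}$, such that
$$|a-\zeta|\ge j(1-|a|)\quad\text{whenever}\quad\zeta\in X_j,\ \ a\in\Omega\ \text{ and }\ 1-|a|<\tau_j.$$
The set $X:=\left(\bigcap_jX_j\right)\setminus J$ has positive measure. For $a\in\Omega$ with $1-|a|<\tau_j$, its harmonic measure $\int_X|\kappa_a|^2dm$ is at most an absolute constant times $1/j$. Let $f$ be the outer function whose modulus is $\frac12$ on $X$ and $1$ on $\T\setminus X$. Then
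\begin{equation}\label{eqn:ftoone}
|f(a)|\to1\quad\text{as }|a|\to1,\ a\in\Omega.
\end{equation}

Suppose that $h\in f+\theta H^\infty$ and $\|h\|_\infty\le1$. The function $1-h/f$ belongs to $\theta H^\infty$ and has nonnegative real part a.e.\ on $J$. By \eqref{eqn:zn}, $\theta$ is not analytic across $J$, so Lemma \ref{lem:arc} forces $h=f$. Thus $f$ is the only element of $\ball(H^\infty)$ in its coset. In particular, the coset has norm $1$ and contains no inner function.

It remains to verify \eqref{eqn:unifaak} with $\eta=\frac12$. If it fails, there are numbers $r_n\to1^+$ and a convergent sequence of points $b_n\in\Omega$ such that
\begin{equation}\label{eqn:bounded}
\sup_n\Lambda_{r_n}(b_n)<\infty.
\end{equation}

Assume first that $b_n\to b\in\D$. Let $h_n,w_n$ be the extremal pair that Lemma \ref{lem:entropy} associates with $r_n$ and $b_n$. Since $|w_n|^2\le2r_n(r_n-|h_n|)$ on $\T$, we have
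$$\left\|h_n\pm\frac{\theta w_n^2}{2r_n}\right\|_\infty\le r_n.$$
Along a subsequence, $h_n\to h$ and $w_n\to w$ uniformly on compact subsets of $\D$. Here $h\in f+\theta H^\infty$, and $w(b)\ne0$ by \eqref{eqn:bounded}. The functions $h\pm\frac12\theta w^2$ are then two distinct elements of $\ball(H^\infty)$ in our coset, which is impossible.

Assume now that $|b_n|\to1$, and consider
$$G_n:=P_\theta\kappa_{b_n}=\left(1-\ov{\theta(b_n)}\theta\right)\kappa_{b_n}.$$
We have $\langle G_n,\kappa_{b_n}\rangle=\|G_n\|_2^2=1-|\theta(b_n)|^2\ge\frac34$. Moreover,
$$\|AG_n-f(b_n)G_n\|_2\le2\,\|(f-f(b_n))\kappa_{b_n}\|_2\le2\left(1-|f(b_n)|^2\right)^{1/2}.$$
By \eqref{eqn:ftoone}, it follows that $r_n^2\|G_n\|_2^2-\|AG_n\|_2^2\to0$. Formula \eqref{eqn:variational} then shows that $\Lambda_{r_n}(b_n)\to\infty$, contrary to \eqref{eqn:bounded}.

Hence \eqref{eqn:unifaak} holds, and $f+\theta H^\infty$ is strongly extreme by Theorem \ref{thm:ideal}. \qed

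\medskip

\end{document}
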